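\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\bdw}{\partial\Omega}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fact}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{\bf Positive solutions of $-\Delta u+u^q=0$ with prescribed
boundary trace in Lipschitz domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

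\begin{document}
\maketitle

\begin{abstract}
Marcus and V\'eron proved that if a bounded Lipschitz domain has a
tangent cone at each boundary point and $q$ is subcritical, then each
outer regular Borel measure on the boundary is the trace of exactly one
nonnegative solution of $-\Delta u+u^q=0$. We give a short proof, based
on an explicit subsolution in a cone, one integration by parts and the
mean value inequality. The proof shows that the hypothesis on tangent
cones can be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the classification, by their boundary
traces, of the nonnegative solutions of
\begin{equation}\label{eq}
-\Delta u+u^q=0\quad\text{in }\Omega,
\end{equation}
where $q>1$ and $\Omega\subset\RN$, $N\ge2$, is a bounded Lipschitz
domain. Throughout, `solution' means nonnegative solution.

In smooth domains the classification is due to Le Gall \cite{LG} for
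$q=N=2$, by probabilistic methods, and to Marcus and V\'eron \cite{MV1}
for $1<q<(N+1)/(N-1)$, by analytic ones. In a Lipschitz domain the
critical exponent varies from point to point. This case was treated by
Marcus and V\'eron in \cite{MV2}, whose subcritical part was published
as \cite{MV3}. Later, Ancona and Marcus \cite{AM} studied moderate
solutions and removable sets in Lipschitz domains through the potential
theory of Schr\"odinger operators.

Our purpose is to reprove the main theorem of \cite{MV2,MV3}, the
existence and uniqueness theorem \cite[Theorems 1.17 and 5.22]{MV2}. The
results of \cite{MV2} on supercritical problems in polyhedra are not
considered here. We now describe the setting, the results and the
method.

\medskip\noindent{\bf A.} {\em The boundary trace.}\medskip

Fix $x_0\in\Omega$ and let $\rho>0$ be the first Dirichlet eigenfunction
of $-\Delta$ in $\Omega$. By an {\em exhaustion} we mean a sequence of
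Lipschitz domains with $x_0\in\Omega_1$,
$\bar\Omega_n\subset\Omega_{n+1}$ and $\bigcup\Omega_n=\Omega$. The
harmonic measure of $\Omega_n$ at $x_0$ is denoted by $\omega_n$. The
next definition is taken from \cite{MV2}.

\begin{definition}\label{d:trace}
Let $u$ be a solution of \eqref{eq}. The {\em regular set} $\CR(u)$
consists of the points of $\bdw$ near which $u^q\rho$ is integrable. The
closed set $\CS(u)=\bdw\setminus\CR(u)$ is the {\em singular set}. We
write $\tr u=(\nu,F)$ if $F=\CS(u)$ and $\nu$ is a positive Radon
measure on $\bdw\setminus F$ such that
\begin{equation}\label{dyn}
\lim_{n\to\infty}\int_{\bdw_n}Zu\,d\omega_n=\int_{\bdw}Z\,d\nu
\end{equation}
for every exhaustion and every $Z\in C(\bar\Omega)$ whose support does
not meet $F$.
\end{definition}

In \cite{MV2} exhaustions must also satisfy a condition on surface
areas. This makes no difference, because the limit \eqref{dyn} will be
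shown to exist and to be the same along all exhaustions.

A couple $(\nu,F)$ is identified with the Borel measure $\bar\nu$ which
equals $\nu$ on $\bdw\setminus F$ and gives infinite mass to each point
of $F$. Every positive outer regular Borel measure on $\bdw$ has this
form, $F$ being the set of points all of whose neighborhoods have
infinite measure.

\medskip\noindent{\bf B.} {\em The subcritical boundary value problem.}
\medskip

For an open set $S\subset S^{N-1}$ let $\lambda_S$ be the infimum of the
Rayleigh quotient of the Laplace--Beltrami operator over
$C_c^\infty(S)$. Let $\alpha_S\ge N-2$ be the larger root of
$\alpha(\alpha+2-N)=\lambda_S$. For $z\in\bdw$ let $S_{z,r}$ be the
opening of the largest open cone with vertex $z$ whose intersection with
$B_r(z)$ lies in $\Omega$. The critical exponent of \cite{MV2} is
\[
q^*_{\bdw}=\lim_{r\to0}\ \inf_{z\in\bdw}
\Big(1+\frac2{\alpha_{S_{z,r}}}\Big).
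\]
It exceeds $1$ for every Lipschitz domain and equals $(N+1)/(N-1)$ for
smooth ones.

\begin{theorem}\label{t:main}
Let $\Omega$ be a bounded Lipschitz domain and $1<q<q^*_{\bdw}$. Every
solution of \eqref{eq} has a boundary trace, and every positive outer
regular Borel measure on $\bdw$ is the trace of exactly one solution.
\end{theorem}

Uniqueness is a consequence of the following comparison principle.

\begin{theorem}\label{t:comp}
Under the same assumptions, let $u,v$ be solutions with traces
$(\nu_u,\CS(u))$ and $(\nu_v,\CS(v))$. If $\CS(u)\subset\CS(v)$ and
$\nu_u\le\nu_v$ on $\CR(v)$, then $u\le v$.
\end{theorem}

\noindent{\it Remark.} In \cite{MV2,MV3} it is assumed in addition that
the limiting inner and outer cones coincide at every boundary point.
That excludes, for instance, a boundary given locally by
$x_N=|x'|\sin\log|x'|$. We have not found Theorem \ref{t:main} in the
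literature without this assumption.

\medskip\noindent{\bf C.} {\em The method and its sources.}\medskip

The proof in \cite{MV2} goes through the classification of isolated
singularities in cones, two-sided estimates of the Martin kernel, a
concentration argument producing Dirac masses at singular points, the
uniqueness of the strongly singular solution at a point (where tangent
cones enter), a boundary Harnack inequality for \eqref{eq}, and a
reduction of general traces to traces $(0,F)$. None of these is needed
below. Put
\[
d(x)=\dist(x,\bdw),\qquad \beta=\frac2{q-1}.
\]
The argument has three parts.

(a) An explicit subsolution carries large values of a solution from a
point near the boundary to all larger scales (Section 3). This produces
a gap. Near a boundary point $y$, either $u\le Cd^{-\gamma}$ for a fixed
$\gamma<\beta$, or $u\ge cr^{-\beta}$ at a nontangential point of
$\partial B_r(y)$ for every small $r$.

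(b) In the first case $u^{q-1}$ is smaller than the Hardy potential
$d^{-2}$ by a power of $d$, and an integration by parts shows that $y$
is regular. In the second case $y$ is singular (Section 4).

(c) Hence $u/v$ is bounded in a nontangential region over $\CS(v)$. The
rest of $\Omega$ is thin, so the mean value inequality extends any bound
$u\le\tau v$, $\tau\ge1$, from this region to $\Omega$. Scaling then
forces $\tau=1$ (Section 5).

\smallskip
Several ingredients have precedents. The plan of first bounding $u/v$
and then exploiting the nonlinearity is that of \cite{MV1,MV2}. Lemma
\ref{l:lin} and the approximation by Dirac masses also follow
\cite{MV2}. For solutions blowing up on the whole boundary, Dong, Kim
and Safonov \cite[Sections 4 and 5]{DKS} use radial barriers of the form
`power minus constant' and derive uniqueness from $\tau^q>\tau$. Lemma
\ref{l:prop} and the last step in the proof of Theorem \ref{t:comp} are
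variants of their arguments. The use of thin sets in (c) is a growth
lemma in the manner of Landis \cite{La}. The test function in Lemma
\ref{l:int} is in the spirit of the strong barriers of \cite{An}.

\section{Preliminaries}

\subsection{Classical facts}

Let $G$ and $G_n$ be the Green functions of $\Omega$ and $\Omega_n$, and
$\GG$, $\GG_n$ the corresponding operators. Put $\phi=G(\cdot,x_0)$ and
$L^1_\phi=L^1(\Omega;\phi\,dx)$. The letters $c,C$ denote positive
constants which may change from line to line. Besides interior elliptic
theory \cite{GT}, we use the facts below. The first three belong to the
linear theory and do not involve $q$.

\fact{A.1} (Hunt and Wheeden \cite{HW}.) There is a continuous kernel
$K$ on $\Omega\times\bdw$ such that $K(\cdot,y)$ is positive and
harmonic, equals $1$ at $x_0$, and tends to $0$ at each point of
$\bdw\setminus\{y\}$. The nonnegative harmonic functions in $\Omega$ are
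the integrals $\KK[\mu]=\int K(\cdot,y)\,d\mu(y)$ of finite positive
measures $\mu$ on $\bdw$.

\fact{A.2} Near $\bdw$ we have $c\phi\le\rho\le C\phi$. The first
inequality follows from the maximum principle, and the second is
\cite[Lemma 3.4]{KP}. Thus $\phi$ may replace $\rho$ in Definition
\ref{d:trace}.

\fact{A.3} (Caffarelli \cite[Lemmas 4 and 5]{Ca}; see also
\cite[Chapter 11]{CS}.) Let a positive harmonic function $h$ in $\Omega$
near $y\in\bdw$ vanish continuously on $\bdw$ near $y$. Then, in a
neighborhood of $y$, its derivative along the inward axis of the local
Lipschitz graph is comparable to $h/d$. By compactness,
\begin{equation}\label{grad}
|\nabla\phi|\ge c\,\phi/d\quad\text{near }\bdw .
\end{equation}

\fact{A.4} (Keller \cite{Ke}, Osserman \cite{Os}.) Call $w$ a {\em
subsolution} if it is continuous and nonnegative, and is of class $C^2$
with $\Delta w\ge w^q$ in the set $\{w>0\}$. Such a function is
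subharmonic. If $w$ is a subsolution in $B_r(x)$, comparison with
$Cr^\beta(r^2-|\xi-x|^2)^{-\beta}$ gives
\begin{equation}\label{KO}
w(x)\le C(N,q)\,r^{-\beta}.
\end{equation}

\fact{A.5} Solutions are of class $C^2$. By \eqref{KO} they satisfy
$u\le Cd^{-\beta}$, so any sequence of solutions in a domain has a
subsequence converging in $C^2_{\rm loc}$. Moreover $\Delta u=Vu$ with
$0\le V\le Cd^{-2}$. Harnack's inequality, applied along chains of
balls, and the interior gradient estimate therefore give
\begin{gather}
u(x)\le C_A\,u(\xi)\quad\text{if }|x-\xi|\le A\min\{d(x),d(\xi)\},
\label{H}\\
|\nabla u|\le Cu/d,\label{Du}
\end{gather}
with constants independent of $u$. In particular $u>0$ unless
$u\equiv0$. Inequality \eqref{H} also holds for positive harmonic
functions.

\subsection{The trace in the linear case}

Let $f\ge0$ be continuous and belong to $L^1_\phi$. Then $\GG[f]$ is
finite and continuous. The function $h_n=\GG[f]-\GG_n[f]$ is harmonic in
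$\Omega_n$ and, because $G_n\uparrow G$,
\begin{equation}\label{hn}
h_n=\GG[f]\ \text{ on }\bdw_n,\qquad h_n\downarrow0\ \text{ in }\Omega .
\end{equation}

\begin{lemma}\label{l:lin}
Let $0\le w\in C^2(\Omega)$ and $\Delta w\in L^1_\phi$. There is a
unique finite positive measure $\mu$ on $\bdw$ such that
$w+\GG[\Delta w]=\KK[\mu]$. Along any exhaustion, $w\,\omega_n\to\mu$
weakly as measures on $\bar\Omega$.
\end{lemma}

\begin{proof}
Take $f=|\Delta w|$ in \eqref{hn}. The harmonic function
$w+\GG[\Delta w]$ is at least $-h_n$ on $\bdw_n$, hence in $\Omega_n$.
So it is nonnegative, and by A.1 it equals some $\KK[\mu]$.

For $y\in\bdw$, the measure $K(\cdot,y)\,\omega_n$ has mass
$K(x_0,y)=1$. By A.1 its mass outside any neighborhood of $y$ tends to
$0$, so it converges weakly to $\delta_y$. Integrating in $y$ we get
$\KK[\mu]\,\omega_n\to\mu$. Since
$\int|\GG[\Delta w]|\,d\omega_n\le h_n(x_0)\to0$, also
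$w\,\omega_n\to\mu$. This convergence determines $\mu$.
\end{proof}

\section{A barrier in a cone}

From now on $1<q<q^*_{\bdw}$. Thus there is $r_1>0$ such that
\[
\alpha:=\sup_{z\in\bdw}\alpha_{S_{z,r_1}}<\beta .
\]
We fix $\gamma\in(\alpha,\beta)$ so close to $\beta$ that
\begin{equation}\label{exps}
a:=2-\gamma(q-1)\in(0,1),
\end{equation}
and put $\tg=\gamma+2-N$. As $\gamma>\alpha\ge N-2$, we have $\tg>0$ and
\[
3\kappa:=\gamma\tg-\alpha(\alpha+2-N)>0 .
\]
We first move the interior cones away from the boundary by lifting and
tilting them.

\begin{lemma}\label{l:cone}
There exist $R>0$ and $\theta\in(0,1)$ with the following property. For
each $x\in\Omega$ with $d(x)\le R$ there is a smooth domain
$S\subset S^{N-1}$ such that $\lambda_S\le\gamma\tg-\kappa$ and
\[
x+t\sigma\in\Omega,\quad d(x+t\sigma)\ge\theta t
\qquad\forall\sigma\in\bar S,\ 0<t\le2R .
\]
\end{lemma}

\begin{proof}
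For a unit vector $e$ and $0<\epsilon\le1/2$ consider the diffeomorphism
$T\sigma=(\sigma+\epsilon e)/|\sigma+\epsilon e|$ of $S^{N-1}$. As
$\epsilon\to0$ it tends to the identity in $C^1$, uniformly in $e$, so
it changes Rayleigh quotients by a factor tending to $1$. Since
$\lambda_{S_{z,r_1}}\le\gamma\tg-3\kappa$, we can fix $\epsilon$ so that
$\lambda_{T(S_{z,r_1})}\le\gamma\tg-2\kappa$ for all $z$ and $e$.

There are $L,r_0>0$ such that, in the ball of radius $r_0$ about any
boundary point, $\Omega$ is the region above the graph of an
$L$-Lipschitz function. Use this description at a boundary point nearest
to $x$, and let $e$ be the upward direction. We take $R<r_1/4$ so small,
in terms of $L$ and $r_0$, that all the points below lie in the
concentric ball of radius $r_0/2$. Write $x=z+se$ with $z\in\bdw$ and
$s>0$. For $\sigma\in S_{z,r_1}$ and $0<t\le2R$ put
$t'=t/|\sigma+\epsilon e|\in[t/2,2t]$. Then
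\[
x+t\,T\sigma=(z+t'\sigma)+(s+\epsilon t')e,\qquad z+t'\sigma\in\Omega .
\]
So $x+t\,T\sigma$ lies at height at least $\epsilon t/2$ above the
graph. Its distance from $\bdw$ is therefore at least $\theta t$, where
$\theta=\epsilon/(2\sqrt{1+L^2})$.

Finally, choose a test function in $T(S_{z,r_1})$ with Rayleigh quotient
at most $\gamma\tg-\kappa$, and a smooth open set compactly contained in
$T(S_{z,r_1})$ which contains its support. One of the components of this
set is the required $S$.
\end{proof}

The next lemma is the source of all our pointwise lower bounds.

\begin{lemma}\label{l:prop}
Let $x\in\Omega$ and $d(x)\le r\le R$. Suppose that
$0\le v\in C^2(\Omega\setminus\{x\})$ satisfies $\Delta v\le v^q$, and
let $m$ be the minimum of $v$ on $\partial B_{d(x)/2}(x)$. Then there is
$\xi\in\Omega$ such that
\[
|\xi-x|=r,\qquad d(\xi)\ge\theta r,\qquad
v(\xi)\ge c\min\big\{m\,(d(x)/r)^\gamma,\ r^{-\beta}\big\},
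\]
with $c$ independent of $v$, $x$ and $r$.
\end{lemma}

\begin{proof}
Let $S$ be given by Lemma \ref{l:cone} and let $\varphi$ be its first
eigenfunction, with $\max\varphi=1$. In the truncated cone
$D=\{x+t\sigma:\ d(x)/2<t<2r,\ \sigma\in S\}$ consider
\[
b=k\,t^{-\gamma}\varphi(\sigma),\qquad
k=\min\big\{m\,(d(x)/2)^\gamma,\ \kappa^{1/(q-1)}(2r)^{\gamma-\beta}\big\}.
\]
By the second entry in the minimum,
$b^{q-1}\le\kappa(2r)^{-a}t^{a-2}\le\kappa t^{-2}$ in $D$. Hence
\[
\Delta b=(\gamma\tg-\lambda_S)\,t^{-2}b\ge\kappa t^{-2}b\ge b^q .
\]
We have $b\le m\le v$ on the inner part of $\partial D$, $b=0$ on the
lateral part, and $b\le k(2r)^{-\gamma}$ on the outer part. Since
$\Delta(b-v)>0$ wherever $b>v$, the maximum principle gives
$b\le v+k(2r)^{-\gamma}$ in $D$. At a point $\xi=x+r\sigma$ with
$\varphi(\sigma)=1$ this reads $v(\xi)\ge(1-2^{-\gamma})kr^{-\gamma}$.
\end{proof}

\begin{corollary}\label{c:lin}
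{\rm(i)} If $h$ is positive and harmonic in $\Omega$, then $d^\gamma h$
is bounded.

\noindent{\rm(ii)} $\phi\ge c\,d^{\tg}$ in $\Omega$.
\end{corollary}

\begin{proof}
It is enough to consider points $x$ close to $\bdw$. We use Lemma
\ref{l:prop} with $r=R$, so that $\xi$ belongs to the fixed compact set
$Q=\{d\ge\theta R\}\subset\Omega$.

(i) Take $v=\epsilon h$. By \eqref{H},
$\epsilon\max_Qh\ge c\min\{\epsilon\,d(x)^\gamma h(x),1\}$, with $c$
independent of $\epsilon$ and $x$. Now choose $\epsilon>0$ so that the
left side is smaller than $c$.

(ii) Take $v=G(x,\cdot)$. Comparison with the Green function of
$B_{d(x)}(x)$ gives $m\ge c\,d(x)^{2-N}$, also when $N=2$. Hence
$G(x,\xi)\ge c\,d(x)^{\tg}$. By Harnack's inequality in a fixed domain
$\Omega'\Subset\Omega$ containing $Q$ and $x_0$, we have
$G(x,\xi)\le CG(x,x_0)=C\phi(x)$.
\end{proof}

\section{Regular and singular boundary points}

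We begin with a linear estimate.

\begin{lemma}\label{l:int}
If $0\le U\in C^2(\Omega)$ and $\Delta U\le Md^{a-2}U$ for some constant
$M$, then $d^{a-2}U\in L^1_\phi$.
\end{lemma}

\begin{proof}
Let $\tilde\phi$ be smooth and positive in $\Omega$ and equal to $\phi$
near $\bdw$. Put
\[
\epsilon=a/\tg,\qquad\psi_t=(\tilde\phi-t)_+^{1+\epsilon},\qquad
D=\{x\in\Omega:\ d(x)<d_0\},
\]
where $d_0$ is so small that $\tilde\phi=\phi$ and \eqref{grad} holds in
$D$. For small $t>0$ the level set $\{\tilde\phi=t\}$ is a compact
hypersurface in $D$ on which $\nabla\phi\ne0$. Hence $\psi_t$ is a
compactly supported function in $W^{2,1}(\Omega)$, and
$\int_\Omega(U\Delta\psi_t-\psi_t\Delta U)\,dx=0$. By \eqref{grad},
\[
\Delta\psi_t=\epsilon(1+\epsilon)(\phi-t)^{\epsilon-1}|\nabla\phi|^2
\ge c_1d^{-2}\psi_t\quad\text{in }D\cap\{\phi>t\},
\]
with $c_1$ independent of $t$ and $d_0$. Decrease $d_0$ so that
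$Md_0^a\le c_1/2$. Then
\[
\frac{c_1}2\int_DUd^{-2}\psi_t\,dx
\le\int_D(U\Delta\psi_t-\psi_t\Delta U)\,dx
=\int_{\Omega\setminus D}(\psi_t\Delta U-U\Delta\psi_t)\,dx .
\]
The last integral stays bounded as $t\to0$, because $\Omega\setminus D$
is compact. Thus $\int_DUd^{-2}\phi^{1+\epsilon}dx<\infty$. It remains
to note that $\phi^\epsilon\ge c\,d^a$, by Corollary \ref{c:lin}(ii).
\end{proof}

We can now describe the singular set in pointwise terms.

\begin{theorem}\label{t:gap}
Let $u$ be a solution of \eqref{eq} and $y\in\bdw$.

\noindent{\rm(i)} If $d^\gamma u$ is bounded near $y$, then
$(u^q+u/d)\phi$ is integrable near $y$. In particular $y\in\CR(u)$.

\noindent{\rm(ii)} Otherwise $y\in\CS(u)$, and for every $r\in(0,R]$
there is $\xi_r\in\Omega$ such that
\begin{equation}\label{low}
|\xi_r-y|=r,\qquad d(\xi_r)\ge\theta r,\qquad u(\xi_r)\ge cr^{-\beta},
\end{equation}
with $c$ independent of $u$, $y$ and $r$.
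\end{theorem}

\begin{proof}
(i) Let $u\le Cd^{-\gamma}$ in $\Omega\cap B$, where $B$ is a ball
centered at $y$. By \eqref{exps},
\begin{equation}\label{pot}
u^q+u/d\le Cd^{a-2}u\quad\text{in }\Omega\cap B .
\end{equation}
Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ near $y$.
Choose an integer $m$ with $(1-a)(m-2)\ge2(\gamma+1)$ and put
$U=1+\eta^mu$. By \eqref{Du} and \eqref{pot},
\[
\Delta U\le Cd^{a-2}\eta^mu+C\eta^{m-2}u/d .
\]
Where $\eta^2\ge d^{1-a}$, the second term is at most
$Cd^{a-2}\eta^mu$. Elsewhere it is at most
$Cd^{(1-a)(m-2)/2-\gamma-1}\le C$. Thus $\Delta U\le Cd^{a-2}U$ in
$\Omega$, and the assertion follows from Lemma \ref{l:int} and
\eqref{pot}.

(ii) There are $x_n\to y$ with $d(x_n)^\gamma u(x_n)\to\infty$. Fix $r$
and apply Lemma \ref{l:prop} to $u$ at $x_n$. By \eqref{H} we have
$m\ge cu(x_n)$, so for large $n$ the minimum in that lemma equals
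$r^{-\beta}$. Any limit point $\xi_r$ of the resulting points satisfies
\eqref{low}.

In the ball $B_{\theta r/2}(\xi_r)$ we have $u\ge cr^{-\beta}$ by
\eqref{H}, and $\phi\ge cr^{\tg}$ by Corollary \ref{c:lin}(ii). As
$\beta q=\beta+2$,
\[
\int_{\Omega\cap B_{2r}(y)}u^q\phi\,dx\ge cr^{N-\beta q+\tg}
=cr^{\gamma-\beta}\to\infty\quad\text{as }r\to0 .
\]
Hence $y\in\CS(u)$.
\end{proof}

\begin{proposition}\label{p:trace}
Every solution $u$ has a boundary trace $(\nu_u,\CS(u))$. If
$0\le\zeta\in C_c^\infty(\RN\setminus\CS(u))$, then
$\Delta(\zeta u)\in L^1_\phi$ and
\begin{equation}\label{rep}
\zeta u+\GG[\Delta(\zeta u)]=\KK[\zeta\nu_u].
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Du},
\begin{equation}\label{dom}
|\Delta(\zeta u)|\le C_\zeta\,(u^q+u/d)\,\chi_{\supp\zeta},
\end{equation}
with $C_\zeta$ independent of $u$. Each point of $\bdw\cap\supp\zeta$ is
regular, so it falls under case (i) of Theorem \ref{t:gap}. By
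compactness, the right side of \eqref{dom} belongs to $L^1_\phi$. Lemma
\ref{l:lin} now gives a measure $\mu_\zeta$ such that
\[
\zeta u+\GG[\Delta(\zeta u)]=\KK[\mu_\zeta],\qquad
\zeta u\,\omega_n\to\mu_\zeta
\]
along every exhaustion. The convergence shows that
$\zeta'\mu_\zeta=\zeta\mu_{\zeta'}$ for any two such cutoff functions.
So there is a Radon measure $\nu_u$ on $\CR(u)$ with
$\mu_\zeta=\zeta\nu_u$ for all $\zeta$. To obtain \eqref{dyn}, take
$\zeta=1$ on $\supp Z$.
\end{proof}

\section{The generalized boundary value problem}

\subsection{Comparison and uniqueness}

The ordering of the regular parts is used only through the next lemma.

\begin{lemma}\label{l:mean}
Let $u,v$ be solutions and let $E\subset\bdw$ be a closed set containing
$\CS(u)\cup\CS(v)$, such that $\nu_u\le\nu_v$ on $\bdw\setminus E$. Let
$\tau\ge1$ and $w=(u-\tau v)_+$. If $x\in\Omega$ and
$\bar B_r(x)\cap E=\emptyset$, then
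\begin{equation}\label{mean}
w(x)\le C(N,q)\,r^{-\beta},\qquad
w(x)\le\frac1{|B_r|}\int_{\Omega\cap B_r(x)}w\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Take $0\le\zeta\in C_c^\infty(\RN\setminus E)$ with $\zeta=1$ on
$\bar B_r(x)$, and put $f=|\Delta(\zeta u)-\Delta(\zeta v)|$. By
\eqref{rep}, $\zeta(u-v)\le\GG[f]$. With $h_n$ as in \eqref{hn}, define
\[
w_n=(u-\tau v-h_n)_+\ \text{ in }\Omega_n,\qquad w_n=0\ \text{ outside }
\Omega_n .
\]
On $\bdw_n\cap\bar B_r(x)$ we have $u-\tau v\le h_n$, so $w_n$ is
continuous in $\bar B_r(x)$. Where $w_n>0$,
\[
\Delta w_n=u^q-\tau v^q\ge u^q-(\tau v)^q\ge(u-\tau v)^q\ge w_n^q .
\]
Thus $w_n$ is a subsolution in the whole ball $B_r(x)$, and by A.4 it
satisfies both inequalities \eqref{mean}. Finally $w_n\uparrow w$ in
$\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
Lemma \ref{l:mean} applies with $E=F:=\CS(v)$. If $F=\emptyset$, take
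$\tau=1$ and let $r\to\infty$ in the first inequality of \eqref{mean}.
Assume then that $F\ne\emptyset$, and put
\[
d_F(x)=\dist(x,F),\qquad
\Gamma=\{x\in\Omega:\ d(x)\ge\epsilon\,d_F(x)\},
\]
where $\epsilon\in(0,1/3)$ is chosen in the first step.

\step{Step 1. If $\tau\ge1$ and $u\le\tau v$ in $\Gamma$, then
$u\le\tau v$ in $\Omega$.}
Let $w=(u-\tau v)_+$. By the first inequality of \eqref{mean},
$M:=\sup_\Omega d_F^\beta w$ is finite. Fix $x\in\Omega$ and let
$r=d_F(x)/2$. In $B_r(x)$ we have $r\le d_F\le3r$. So in this ball
$w\le Mr^{-\beta}$, and $w$ vanishes outside the layer
$\{d<3\epsilon r\}$. Since $\bdw$ is covered by finitely many Lipschitz
graphs, the part of this layer inside $B_r(x)$ has measure at most
$C\epsilon r^N$. The second inequality of \eqref{mean} gives
$w(x)\le C\epsilon Mr^{-\beta}$. Therefore $M\le C_0\epsilon M$, where
$C_0$ depends only on $\Omega$ and $q$. We fix $\epsilon<1/C_0$, and
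then $M=0$.

\step{Step 2. We have $v\ge c\,d^{-\beta}$ in $\Gamma$.}
Given $x\in\Gamma$, choose $y\in F$ with $|x-y|=d_F(x)$ and let
$r=\min\{d_F(x),R\}$. As $y$ is singular, Theorem \ref{t:gap} provides a
point $\xi_r$ satisfying \eqref{low} for $v$. Because $\Omega$ is
bounded, the numbers $r$, $d(x)$ and $d(\xi_r)$ are all comparable to
$d_F(x)$. Also $|x-\xi_r|\le2d_F(x)$. The claim follows from \eqref{H}.

\step{Step 3. Conclusion.}
By Step 2 and the bound $u\le Cd^{-\beta}$, there is a smallest
$\tau\ge1$ such that $u\le\tau v$ in $\Gamma$. By Step 1, $u\le\tau v$
in $\Omega$. Suppose that $\tau>1$. Then $u(x_n)/v(x_n)\to\tau$ for some
$x_n\in\Gamma$. With $d_n=d(x_n)$, the functions
\[
\xi\mapsto d_n^\beta u(x_n+d_n\xi),\qquad
\xi\mapsto d_n^\beta v(x_n+d_n\xi)
\]
are solutions in $B_1(0)$. By A.5, along a subsequence they converge to
solutions $U$ and $V$. We have $U\le\tau V$ and $U(0)=\tau V(0)$, while
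$V(0)>0$ by Step 2. Thus $\tau V-U$ has a minimum at $0$, and
\[
0\le\Delta(\tau V-U)(0)=(\tau-\tau^q)V(0)^q<0 .
\]
This contradiction shows that $\tau=1$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{t:main}]
Traces exist by Proposition \ref{p:trace} and determine the solution by
Theorem \ref{t:comp}. It remains to construct a solution with a given
trace $(\nu,F)$.

\step{Step 1. Finite measures.}
Let $\mu$ be a finite positive measure on $\bdw$ and $h=\KK[\mu]$. By
Corollary \ref{c:lin}(i), $h^q\le Cd^{a-2}h$. Hence $h^q\in L^1_\phi$,
by Lemma \ref{l:int} with $U=h$. Take a smooth exhaustion, and let $v_n$
be the solution in $\Omega_n$ equal to $h$ on $\bdw_n$. It exists
because $0$ and $h$ are ordered sub- and supersolutions. Then
\[
0\le v_{n+1}\le v_n\le h,\qquad v_n+\GG_n[v_n^q]=h\quad\text{in }\Omega_n .
\]
The limit $u_\mu\le h$ is a solution in $\Omega$, and
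$u_\mu+\GG[u_\mu^q]=\KK[\mu]$ by dominated convergence. By Lemma
\ref{l:lin}, $\tr u_\mu=(\mu,\emptyset)$. This settles the case
$F=\emptyset$.

\step{Step 2. Construction of $u$ when $F\neq\emptyset$.}
Let $\{y_i\}$ be a sequence dense in $F$, repetitions being allowed, and
put
\[
\mu_j=\nu\chi_{\{d_F\ge1/j\}}+j\sum_{i\le j}\delta_{y_i},\qquad
u_j=u_{\mu_j}.
\]
The sequence $u_j$ increases, by Theorem \ref{t:comp}. By A.5 it
converges in $C^2_{\rm loc}(\Omega)$ to a solution $u$.

\step{Step 3. $\CS(u)\subset F$.}
Let $y\in\bdw\setminus F$, and choose a ball $B=B_{3r}(y)$ whose closure
does not meet $F$. Apply Lemma \ref{l:mean} to $u_j$ and
$u_{\nu\chi_B}$, with $\tau=1$ and $E=\bdw\setminus B$. Letting
$j\to\infty$ and using Corollary \ref{c:lin}(i), we obtain
\[
u\le u_{\nu\chi_B}+Cr^{-\beta}\le\KK[\nu\chi_B]+Cr^{-\beta}
\le C'd^{-\gamma}\quad\text{in }\Omega\cap B_r(y).
\]
By Theorem \ref{t:gap}(i), $y\in\CR(u)$.

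\step{Step 4. Identification of the trace.}
Let $0\le\zeta\in C_c^\infty(\RN\setminus\CS(u))$. Formula \eqref{rep}
for $u_j$, evaluated at $x_0$, reads
\[
\int_{\bdw}\zeta\,d\mu_j=\zeta(x_0)u_j(x_0)
+\int_\Omega\phi\,\Delta(\zeta u_j)\,dx .
\]
Since $u_j\le u$, estimate \eqref{dom} bounds $|\Delta(\zeta u_j)|$ by
the function $C_\zeta(u^q+u/d)\chi_{\supp\zeta}\in L^1_\phi$. Dominated
convergence and \eqref{rep} for $u$ yield
\begin{equation}\label{lim}
\lim_{j\to\infty}\int_{\bdw}\zeta\,d\mu_j=\int_{\bdw}\zeta\,d\nu_u<\infty .
\end{equation}
As $\mu_j(\{y_i\})\to\infty$, we must have $\zeta(y_i)=0$ for every such
$\zeta$, that is, $y_i\in\CS(u)$. The set $\CS(u)$ is closed, so it
contains $F$, and by Step 3 it equals $F$. Consequently $\mu_j=\nu$ on
$\supp\zeta$ for large $j$, and \eqref{lim} shows that $\nu_u=\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} A. Ancona, On strong barriers and an inequality of Hardy
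for domains in $\mathbb R^n$, {\em J. London Math. Soc.} (2) {\bf 34}
(1986), 274--290.

\bibitem{AM} A. Ancona and M. Marcus, Positive solutions of a class of
semilinear equations with absorption and Schr\"odinger equations,
{\em J. Math. Pures Appl.} {\bf 104} (2015); arXiv:1309.2810.

\bibitem{Ca} L. A. Caffarelli, A Harnack inequality approach to the
regularity of free boundaries. Part I: Lipschitz free boundaries are
$C^{1,\alpha}$, {\em Rev. Mat. Iberoamericana} {\bf 3} (1987), 139--162.

\bibitem{CS} L. A. Caffarelli and S. Salsa, {\em A Geometric Approach to
Free Boundary Problems}, Grad. Stud. Math. 68, Amer. Math. Soc., 2005.

\bibitem{DKS} H. Dong, S. Kim and M. Safonov, On uniqueness of boundary
blow-up solutions of a class of nonlinear elliptic equations,
{\em Comm. Partial Differential Equations} {\bf 33} (2008), 177--188;
arXiv:0705.2287.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial
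Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HW} R. A. Hunt and R. L. Wheeden, Positive harmonic functions
on Lipschitz domains, {\em Trans. Amer. Math. Soc.} {\bf 147} (1970),
507--527.

\bibitem{Ke} J. B. Keller, On solutions of $\Delta u=f(u)$, {\em Comm.
Pure Appl. Math.} {\bf 10} (1957), 503--510.

\bibitem{KP} C. E. Kenig and J. Pipher, The $h$-path distribution of the
lifetime of conditioned Brownian motion for non-smooth domains,
{\em Probab. Theory Related Fields} {\bf 82} (1989), 615--623.

\bibitem{La} E. M. Landis, {\em Second Order Equations of Elliptic and
Parabolic Type}, Transl. Math. Monogr. 171, Amer. Math. Soc., 1998.

\bibitem{LG} J.-F. Le Gall, A probabilistic Poisson representation for
positive solutions of $\Delta u=u^2$ in a planar domain, {\em Comm. Pure
Appl. Math.} {\bf 50} (1997), 69--103.

\bibitem{MV1} M. Marcus and L. V\'eron, The boundary trace of positive
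solutions of semilinear elliptic equations: the subcritical case,
{\em Arch. Rational Mech. Anal.} {\bf 144} (1998), 201--231.

\bibitem{MV2} M. Marcus and L. V\'eron, Boundary trace of positive
solutions of semilinear elliptic equations in Lipschitz domains,
arXiv:0907.1006 (2009).

\bibitem{MV3} M. Marcus and L. V\'eron, Boundary trace of positive
solutions of semilinear elliptic equations in Lipschitz domains: the
subcritical case, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) {\bf 10}
(2011), 913--984.

\bibitem{Os} R. Osserman, On the inequality $\Delta u\ge f(u)$,
{\em Pacific J. Math.} {\bf 7} (1957), 1641--1647.

\end{thebibliography}
\end{document}
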